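\documentclass[prd,reprint,floatfix,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Neg}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} {\itshape #2}\par\medskip}

\begin{document}

\title{Cutoff-free Wigner function for quantum field theory\\ and the continuum limit of spacetime tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a Wigner function without any ultraviolet cutoff for a free scalar field in a region of a globally hyperbolic spacetime, and we determine when Tjoa's tiling construction can recover it. The Wigner function is a signed measure on classical solutions. It exists whenever the sandwiched R\'enyi-2 divergence $D_2$ from a quasifree state is finite, and its total variation is then at most $e^{D_2/2}$. For tiles of diameter $l\to0$ separated by corridors of width $\epsilon$, the limit is governed by $\lambda=l\log(2l/\epsilon)$. Tilings that recover the whole field exist if and only if $\lambda\to\infty$, and one mode per tile is then enough. If $\lambda\to0$, as happens for every power law $\epsilon\sim l^p$, the Wigner negativity of these states on the tiles tends to zero, whatever the shapes of the tiles and the number of modes they carry.
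\end{abstract}

\maketitle

Phase space methods are among the most useful tools of quantum information theory. For finitely many oscillators, the negativity of the Wigner function \cite{Wigner} quantifies non-classicality \cite{Kenfack} and is equivalent to the contextuality of quadrature measurements \cite{Booth}. To use it in relativistic quantum field theory (QFT), one would like to assign a Wigner function and a negativity to a state in a region of spacetime, with no dependence on a regulator.

Existing approaches achieve parts of this. Wigner functionals defined by path integrals \cite{Mrowczynski} are formal. Amour, Jager and Nourrigat \cite{AJN} defined rigorous Wigner functions relative to a Gaussian measure in infinite dimensions, and showed that they are integrable for Fock vectors of Schwartz class in finitely many modes. Divergences between a Wigner function and a Gaussian one have been studied for finitely many modes \cite{Vladimirov,Upadhyaya}, where they decrease under channels with a positive Wigner kernel. Lattice fields converge to the continuum field when they are embedded using wavelets \cite{MMST}, but the supports of neighbouring sites then overlap.

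The closest work is that of Tjoa \cite{Tjoa}, who tiled a Cauchy surface by $N$ mutually spacelike \textit{local modes} \cite{Ruep,Trevison}, separated by corridors, and took their joint Wigner function. That construction is covariant and works in curved spacetimes, but it keeps its cutoffs. Ref.~\cite{Tjoa} left open what the continuum limit is, how the Wigner function and its negativity depend on the tiling, and whether the time evolution agrees with the field equation (its Questions 1--3 and 7).

Here we remove the cutoffs and address these questions. First, we prove an inequality that bounds the Wigner function by a quantum R\'enyi divergence, uniformly in the number of modes. It yields a single signed measure on classical solutions that has all the tiled Wigner functions as marginals (Result~1). Second, we show that tiles of diameter $l\to0$ with corridors of width $\epsilon$ can recover the whole field exactly when
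\begin{align}
    \lambda\coloneqq l\log(2l/\epsilon)
    \label{eq: lambda}
\end{align}
diverges (Result~2). The corridors must therefore be thinner than $e^{-c/l}$ for every constant $c$. Third, we show that the limit is classical when $\lambda\to0$ (Result~3).

These results have two consequences. The Wigner negativity of a region is well defined, and every sequence of tilings that recovers the field gives the same value for it. However, the most natural limit, in which a fixed pattern of tiles is scaled down, gives zero even for a localized particle whose true negativity is strictly positive.

\section{Cutoff-free Wigner functions in algebraic QFT}
\label{sec: wigner}

We consider a real Klein-Gordon field in an $(n+1)$-dimensional globally hyperbolic spacetime $\M$, with $[\hat\phi(f),\hat\phi(g)]=\ii E(f,g)$ and $\hbar=1$. Appendix~\ref{app: AQFT} lists the standard facts that we use. Let $B$ be a nonempty open subset of a smooth spacelike Cauchy surface $\Sigma$, and let $O$ be its domain of dependence. We write $\Sp$ for the real test functions supported in $O$, modulo the field equation. The causal propagator $E$ is a symplectic form on $\Sp$.

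Fix a quasifree reference state $\omega_0$, such as a vacuum or thermal state, so that
\begin{align}
    \omega_0(e^{\ii\hat\phi(f)})=e^{-\|f\|^2/2}\,,\qquad \|f\|^2=\mu(f,f)\,,
\end{align}
where $\mu$ is the real part of the two-point distribution. The completion $\K$ of $\Sp$ is a closed real subspace of the one-particle Hilbert space $\HH$, on which $\mu=\mathrm{Re}\langle\cdot,\cdot\rangle$. We denote by $\Pi_V$ the $\mu$-orthogonal projection of $\HH$ onto a closed real subspace $V$. All states $\omega$ will be \textit{normal}, meaning that on $O$ they are given by density operators in the representation of $\omega_0$. The characteristic function $\chi(f)\coloneqq\omega(e^{\ii\hat\phi(f)})$ is then continuous on $\K$.

A \textit{mode space} is a finite-dimensional subspace $V\subset\Sp$ on which $E$ is nondegenerate. A symplectic basis $\mathsf f=(f_1,\dots,f_{2N})$ of $V$ defines $N$ oscillators, on which $\omega$ and $\omega_0$ have density operators $\rho_V$ and $\sigma_V$. The Wigner function of $\rho_V$ is
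\begin{align}
    W_V(\xi)=\int\frac{\dd^{2N}\eta}{(2\pi)^{2N}}\,e^{-\ii\eta\cdot\xi}\,\chi(\eta\cdot\mathsf f)\,.
\end{align}
When the oscillators are the local modes of a tiling, this is the function of Ref.~\cite{Tjoa}, normalized to unit integral. We define the negativities of $V$ and of the region by
\begin{align}
    \Neg(V)\coloneqq\int|W_V|\,\dd^{2N}\xi-1\,,\quad
    \Neg(O)\coloneqq\sup_V\Neg(V)\,.
\end{align}

Lebesgue measure has no limit as $N\to\infty$. As in Ref.~\cite{AJN}, we use a Gaussian measure in its place. Let $\gamma$ be the centered Gaussian measure with covariance $\mu$, which lives on distributional solutions $\phi$ of the field equation. For a closed subspace $V\subset\K$, let $\EE_V$ be the conditional expectation given the variables $\phi(f)$, $f\in V$. We call $w\in L^1(\gamma)$ the \textit{Wigner density} of $\omega$ on $O$ if $\EE_\K w=w$ and
\begin{align}
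    \chi(f)=\int e^{\ii\phi(f)}\,w(\phi)\,\dd\gamma(\phi)\qquad\forall f\in\Sp\,.
    \label{eq: density}
\end{align}
By uniqueness of Fourier transforms, there is at most one such $w$, and it is real. The same uniqueness gives
\begin{align}
    W_V=(\EE_Vw)\,W^0_V\,,
    \label{eq: marginal}
\end{align}
where $W_V^0$ is the Wigner function of $\sigma_V$ and $\EE_Vw$ is read as a function of $\xi_i=\phi(f_i)$. Thus every tiled Wigner function in $O$ is a marginal of $w\,\dd\gamma$.

Existence requires a hypothesis, because even a one-mode Wigner function need not be integrable. Recall the sandwiched R\'enyi-2 divergence \cite{MullerLennert,WWY}. If $\rho=\sigma^{1/4}X\sigma^{1/4}$ for a Hilbert-Schmidt operator $X$ on the support of $\sigma$, then $D_2(\rho\|\sigma)=\log\tr X^2$; otherwise it is infinite. We set\footnote{By data processing, $D_2(O)$ is at most the sandwiched divergence on the von Neumann algebra of $O$ \cite{BST,Jencova}. Result~1 therefore also holds for that quantity.}
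\begin{align}
    D_2(O)\coloneqq\sup_V D_2(\rho_V\|\sigma_V)\,.
\end{align}

\result{1}{If $D_2(O)<\infty$, then $\omega$ has a Wigner density on $O$, and
\begin{align}
    \bigl(1+\Neg(O)\bigr)^2\le\int w^2\,\dd\gamma\le e^{D_2(O)}\,.
    \label{eq: main-bound}
\end{align}}

Data processing does not give this bound, since $\rho\mapsto W$ is not a positive map. We derive it by comparing two Gaussian kernels. Consider a finite sum and its quantization,
\begin{align}
    F=\sum_a z_ae^{\ii\phi(g_a)}\,,\qquad \hat F=\sum_a z_ae^{\ii\hat\phi(g_a)}\,,
\end{align}
with $g_a\in\Sp$. Since $E$ is nondegenerate, some mode space $V$ contains all the $g_a$. Write $\sigma=\sigma_V$ and $\rho_V=\sigma^{1/4}X\sigma^{1/4}$. Then $\omega(\hat F)=\tr(X\sigma^{1/4}\hat F\sigma^{1/4})$, and the Cauchy-Schwarz inequality gives
\begin{align}
    |\omega(\hat F)|^2\le e^{D_2(O)}\,\tr\bigl(\sigma^{1/2}\hat F^\dagger\sigma^{1/2}\hat F\bigr)\,.
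    \label{eq: CS}
\end{align}

By Williamson's theorem, $V$ has a symplectic basis in which $\sigma$ is a product of thermal states. Take one factor $\sigma_\nu$, with $\langle\hat x^2\rangle=\langle\hat p^2\rangle=\nu\ge\frac12$. For bounded $A,A'$, the trace $\tr(\sigma_\nu^{1/2}A^\dagger\sigma_\nu^{1/2}A')$ is the expectation value of $A'\otimes\bar A$ in the two-mode squeezed state that purifies $\sigma_\nu$. The bar denotes complex conjugation in the number basis, which fixes $\hat x$ and reverses $\hat p$. The only nonzero cross-correlations of that Gaussian state are
\begin{align}
    \langle\hat x_1\hat x_2\rangle=-\langle\hat p_1\hat p_2\rangle=c\,,\qquad c=\sqrt{\nu^2-1/4}\,.
\end{align}
For $U_\eta=e^{\ii(\eta_1\hat x+\eta_2\hat p)}$ we therefore have
\begin{align}
    \tr\bigl(\sigma_\nu^{1/2}U_\eta^\dagger\sigma_\nu^{1/2}U_{\eta'}\bigr)
    =e^{-\frac\nu2(|\eta|^2+|\eta'|^2)+c\,\eta\cdot\eta'}\,.
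\end{align}
The corresponding classical average is $e^{-\nu|\eta-\eta'|^2/2}$, which is the same expression with $c$ replaced by $\nu$.

Now let $\eta_a\in\R^{2N}$ be the coordinates of $g_a$, and put $y_a=z_ae^{-\|g_a\|^2/2}$. Collect the values of $c$ and $\nu$, each listed twice, into vectors of length $2N$. Expanding the cross terms over multi-indices $\alpha$, we obtain
\begin{align}
    \tr\bigl(\sigma^{1/2}\hat F^\dagger\sigma^{1/2}\hat F\bigr)
    &=\sum_\alpha\frac{c^\alpha}{\alpha!}\Bigl|\sum_ay_a\eta_a^\alpha\Bigr|^2\notag\\
    &\le\sum_\alpha\frac{\nu^\alpha}{\alpha!}\Bigl|\sum_ay_a\eta_a^\alpha\Bigr|^2
    =\int|F|^2\dd\gamma\,.
    \label{eq: kernels}
\end{align}
By Eqs.~\eqref{eq: CS} and \eqref{eq: kernels}, $F\mapsto\omega(\hat F)$ is a well-defined linear functional of norm at most $e^{D_2(O)/2}$ on a dense subspace of $\EE_\K L^2(\gamma)$. The Riesz representation theorem provides $w$ and the second inequality in \eqref{eq: main-bound}. The first follows from Eq.~\eqref{eq: marginal}, since $1+\Neg(V)=\|\EE_Vw\|_{L^1}\le\|w\|_{L^2}$. This proves Result~1.

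Applied to a single $V$, the argument shows that the Wigner-R\'enyi divergence of order two \cite{Upadhyaya} relative to a Gaussian state never exceeds the quantum one:
\begin{align}
    \log\int\frac{W_V^2}{W_V^0}\,\dd^{2N}\xi\le D_2(\rho_V\|\sigma_V)\,.
\end{align}
We have not found this inequality in the literature, even for one mode.

Result~1 covers every state that can be prepared remotely from $\omega_0$. Suppose that a measurement outcome is described by an operator $0\le M\le1$ commuting with the observables in $O$, and has probability $p=\omega_0(M)>0$. The conditional state $\omega=\omega_0(M\,\cdot\,)/p$ obeys $p\rho_V\le\sigma_V$. Hence $\rho_V=\sigma_V^{1/2}Y\sigma_V^{1/2}$ with $0\le Y\le1/p$, and $\tr X^2=\tr(\rho_VY)\le1/p$. It follows that
\begin{align}
    1+\Neg(O)\le p^{-1/2}\,.
    \label{eq: herald}
\end{align}
This limits the remote generation of negativity \cite{WalschaersTreps} for arbitrary measurements and any number of modes. If the vector representing $\omega_0$ is cyclic for the commuting observables, finite mixtures of these states are norm dense among normal states, and they too have finite $D_2(O)$. By the Reeh-Schlieder theorem, this is the case for the Minkowski vacuum and bounded $B$.

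A second class with Wigner densities consists of the states $\omega_0(A^\dagger\,\cdot\,A)$, where $A$ is a suitably normalized polynomial in smeared fields. Here $\chi(f)e^{\|f\|^2/2}$ is a polynomial in finitely many continuous linear functionals of $f$. By Eq.~\eqref{eq: wick}, $w$ is then a polynomial, as in Ref.~\cite{AJN}.

As a measure on the field in $O$, $w\,\dd\gamma$ is fixed by $\chi$ alone. It therefore depends neither on $\omega_0$ nor on the choice of Cauchy surface for $O$. It is also carried by solutions of the field equation. Consequently, the quasiprobability distributions of Cauchy data on two Cauchy surfaces of $O$ are related exactly by the classical evolution.

\section{Continuum limit of the tiling}
\label{sec: tiling}

We now take $B$ to have compact closure. Each $f\in\Sp$ is labelled by the Cauchy data $(u,v)\in C_0^\infty(B)^2$ of the solution $Ef$. Up to an overall sign,
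\begin{align}
    \hat\phi(f)=\int_\Sigma\dd\Sigma\,\bigl(u\hat\pi-v\hat\phi\bigr)\,.
\end{align}
We assume that $\omega_0$ has the usual short-distance behaviour:
\begin{align}
    C^{-1}\|f\|^2\le\|u\|_{1/2}^2+\|v\|_{-1/2}^2\le C\|f\|^2\,.
    \label{eq: hadamard}
\end{align}
Here $\|\cdot\|_s$ is the norm of the Sobolev space $H^s$, and $C$ always denotes a constant independent of the tiling. Condition \eqref{eq: hadamard} holds for the massive Minkowski vacuum in every dimension. It also holds for every quasifree Hadamard state in a four-dimensional globally hyperbolic spacetime \cite[Sec.~3.4]{Verch}.

An \textit{$(l,\epsilon)$-tiling}, with $0<\epsilon\le l$, is a finite family of compact tiles $B_k\subset B$ of diameter at most $l$ and mutual distance at least $\epsilon$ in the metric of $\Sigma$. Each tile carries a mode space whose Cauchy data are supported in it, and $V$ is the sum of these spaces. The modes can be represented by test functions in mutually spacelike regions arbitrarily close to $\Sigma$ (Appendix~\ref{app: AQFT}). With one mode per tile this is the construction of Ref.~\cite{Tjoa}, with the corridors measured on $\Sigma$. Note that $l$ bounds the largest tile, whereas $l_{\textsc{uv}}$ in Ref.~\cite{Tjoa} measures the smallest.

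For a sequence of tilings with mode spaces $V_j$, we abbreviate $\Pi_j=\Pi_{V_j}$ and $\EE_j=\EE_{V_j}$. We call the sequence \textit{complete} if $\Pi_jf\to f$ for all $f\in\K$. This says that every smeared field in $O$ is a limit of linear combinations of the tile quadratures.

All complete sequences have the same continuum limit:
\begin{align}
    \|\EE_jw-w\|_{L^1}\to0\,,\qquad \Neg(V_j)\to\Neg(O)\,.
    \label{eq: convergence}
\end{align}
The first limit holds whenever $w$ exists, by Appendix~\ref{app: gaussian}. The second holds for every normal state, even if $\Neg(O)=\infty$. To see this, take a mode space $V$ with basis $\mathsf f$, and a Schwartz function $G(\xi)=\int\tilde G(\eta)e^{\ii\eta\cdot\xi}\dd\eta$ with $|G|\le1$. Dominated convergence gives
\begin{align}
    \int G\,W_V\,\dd\xi=\lim_{j\to\infty}\int\tilde G(\eta)\,\chi(\eta\cdot\Pi_j\mathsf f)\,\dd\eta\,.
\end{align}
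If $W_{V_j}$ is integrable, the $j$th term is its integral against $G$ composed with a linear map. In all cases the term is thus at most $1+\Neg(V_j)$ in modulus. Taking suprema over $G$ and $V$ gives $\Neg(O)\le\liminf_j\Neg(V_j)$, while $\Neg(V_j)\le\Neg(O)$ by definition. In particular, $\Neg(O)=\|w\|_{L^1}-1$ when $w$ exists.

It remains to decide whether complete sequences exist. Let $\epsilon_j\le l_j\to0$, and define $\lambda_j$ by Eq.~\eqref{eq: lambda}.

\result{2}{A complete sequence of $(l_j,\epsilon_j)$-tilings exists if and only if $\lambda_j\to\infty$. In that case there is one with exactly one mode per tile.}

\result{3}{Suppose that $\lambda_j\to0$, and take any sequence of $(l_j,\epsilon_j)$-tilings, with any number of modes per tile.
\begin{enumerate}[leftmargin=*,label=(\alph*),nolistsep]
\item Every state with a Wigner density on $O$ satisfies $\Neg(V_j)\to0$.
\item If two normal states give the same probability distribution for the field $\hat\phi$ on $B$, then $\tr|\rho_{V_j}-\rho'_{V_j}|\to0$.
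\end{enumerate}}

For example, part (b) says that the tiles eventually fail to detect any fixed smooth displacement of $\hat\pi$, however large.

The obstruction comes from the momentum smearing $u$, which must vanish in every corridor. Appendix~\ref{app: corridor} proves that for any $(l,\epsilon)$-tiling and any $(u,v)\in V$,
\begin{align}
    \|u\|_{L^2}^2\le C\lambda\,[u]_{Cl}^2\,.
    \label{eq: corridor}
\end{align}
Here $[u]_R$ is a seminorm that measures the part of the $H^{1/2}$ norm coming from distances below $R$. It obeys $[u]_R\le C\|u\|_{1/2}$, and $[u]_R\to0$ as $R\to0$ for fixed $u$. The resulting dichotomy is of the kind known for Dirichlet problems in perforated domains \cite{CM}, including fractional ones with periodic holes \cite{Palatucci}. Eq.~\eqref{eq: corridor} needs no periodicity or regularity of the tiles.

To prove necessity in Result~2, suppose that a complete sequence has $\lambda_j$ bounded along a subsequence. Take a nonzero $u\in C_0^\infty(B)$. By completeness and \eqref{eq: hadamard}, there are $(u_j,v_j)\in V_j$ with $u_j\to u$ in $H^{1/2}$. Along the subsequence,
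\begin{align}
    \|u_j\|_{L^2}\le C\bigl([u]_{Cl_j}+\|u_j-u\|_{1/2}\bigr)\to0\,,
\end{align}
which contradicts $u\ne0$. Sufficiency is proved by an explicit construction in Appendix~\ref{app: construction}. Exhausting $\Sigma$ by sets $B$ and passing to a diagonal sequence then removes the infrared cutoff as well.

To prove Result~3, let $L\subset\K$ be the closure of the data $(0,v)$, which describe the commuting observables $\int v\hat\phi\,\dd\Sigma$. For $h\in\HH$ the sequence $\Pi_jh$ is bounded. By \eqref{eq: hadamard} and \eqref{eq: corridor}, its $u$-component tends to zero in $L^2$, so all its weak limit points lie in $L$. Therefore
\begin{align}
    \|\Pi_jh\|^2=\mu(h,\Pi_jh)\to0\qquad\forall h\in L^\perp\,,
    \label{eq: collapse}
\end{align}
where $L^\perp$ is the $\mu$-orthogonal complement in $\HH$. Equivalently, $\Pi_j-\Pi_j\Pi_L\to0$ strongly. By Appendix~\ref{app: gaussian},
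\begin{align}
    \|\EE_jw-\EE_j\EE_Lw\|_{L^1}\to0\,.
\end{align}
On a finite-dimensional subspace of $L$, the function $\chi$ is the characteristic function of commuting observables, and hence of a probability measure. The conditional expectation of $w$ on that subspace is thus nonnegative. Exhausting $L$ by such subspaces gives $\EE_Lw\ge0$. It follows that $\|\EE_j\EE_Lw\|_{L^1}=1$, so $\|\EE_jw\|_{L^1}\to1$. This is part (a).

For part (b), let $\RR(V)$ be the von Neumann algebra generated by $e^{\ii\hat\phi(f)}$, $f\in V$. If (b) fails for $\omega,\omega'$, there is a subsequence of contractions $A_j\in\RR(V_j)$ with a weak limit $A$ such that $\omega(A)\ne\omega'(A)$. Let $h\in L^\perp$. The vectors $g_j=\ii(h-\Pi_jh)$ lie in $\ii V_j^\perp$, so $e^{\ii\hat\phi(g_j)}$ commutes with $A_j$. By \eqref{eq: collapse}, these unitaries and their adjoints converge strongly to $e^{\pm\ii\hat\phi(\ii h)}$. Hence $A$ commutes with $\RR(\ii L^\perp)$, and Araki's duality \eqref{eq: araki} gives $A\in\RR(L)$. The two states agree on $\RR(L)$ by hypothesis, which is a contradiction.

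Thin corridors do not by themselves ensure completeness, since the choice of modes also matters. The obvious choice is one mode per tile, with $\hat x_k$ an average of $\hat\phi$ and $\hat p_k$ an average of $\hat\pi$ with some profile $u_k$. \textit{No sequence of such tilings is complete, for any $l_j$ and $\epsilon_j$.} Indeed, fix a smooth cutoff $\zeta$ supported in a chart inside $B$. The bilinear form
\begin{align}
    T(u,u')=\int\zeta u\;\partial_1(\zeta u')\,\dd^nx
\end{align}
is continuous on $H^{1/2}\times H^{1/2}$. For $u=\sum a_ku_k$ and $u'=\sum a_k'u_k$ it equals $\frac12\sum a_ka_k'\int\partial_1[(\zeta u_k)^2]=0$, because the tiles are disjoint. Completeness would force $T=0$ identically. But $T(\partial_1u',u')>0$ for nonzero $u'$ supported where $\zeta=1$. The construction in Appendix~\ref{app: construction} avoids this by adding thin tiles whose two quadratures contain different averages of $\hat\pi$.

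A single particle shows that the loss in Result~3 is real. Take the Minkowski vacuum with mass $m>0$ and a constant-time surface $\Sigma$. Then $\HH=L^2(\R^n)$ and
\begin{align}
    f=\frac{\Omega^{1/2}u+\ii\,\Omega^{-1/2}v}{\sqrt2}\,,\qquad\Omega=\sqrt{m^2-\nabla^2}\,.
\end{align}
A particle with normalized wavefunction $\psi$ has
\begin{align}
    \chi(f)=\bigl[1-\mu(\psi,f)^2-\mu(\ii\psi,f)^2\bigr]e^{-\|f\|^2/2}\,.
\end{align}
By Eq.~\eqref{eq: wick}, it has a Wigner density, and for every closed subspace $V\subset\K$,
\begin{align}
    \EE_Vw&=\phi(\Pi_V\psi)^2+\phi(\Pi_V\ii\psi)^2+1-\tau_V\,,\\
    \tau_V&\coloneqq\|\Pi_V\psi\|^2+\|\Pi_V\ii\psi\|^2\,.
\end{align}
For finitely many modes this is the known form of a photon-added state \cite{WFPT}. The essential infimum of $\EE_Vw$ is $1-\tau_V$. Negativity is therefore present exactly when $\tau_V>1$, and it is then at most $2(\tau_V-1)$.

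For the whole region we can use the identity $\Pi_\K+\Pi_{\ii\K}=2(1+e^{-K_O})^{-1}$ \cite{RvD}, where $K_O$ is the one-particle modular Hamiltonian of $O$. It gives the cutoff-free criterion
\begin{align}
    \Neg(O)>0\iff\langle\psi,\tanh(K_O/2)\,\psi\rangle>0\,.
\end{align}
Every particle created by a smeared field in $O$ satisfies it. In that case $\Pi_\K\psi=\psi$, and $\Pi_\K\ii\psi\ne0$ because $E$ is nondegenerate on $\Sp$, so $\tau_\K>1$.

For a tiling, write $\psi=\psi_1+\ii\psi_2$ with real $\psi_1,\psi_2$, and assume finite mean energy. Let $\Pi'$ project onto the functions $\Omega^{1/2}u$ with $(u,v)\in V$. Since $V$ lies in the orthogonal sum of this space and the imaginary functions,
\begin{align}
    \tau_V\le1+\|\Pi'\psi_1\|^2+\|\Pi'\psi_2\|^2\,.
\end{align}
Eqs.~\eqref{eq: seminorm} and \eqref{eq: flat} give $\|u\|_{L^2}^2\le C\lambda\|\Omega^{1/2}u\|^2$. Hence $\langle\psi_i,\Omega^{1/2}u\rangle^2\le C\lambda\|\Omega^{1/2}\psi_i\|^2\|\Omega^{1/2}u\|^2$, that is, $\|\Pi'\psi_i\|^2\le C\lambda\|\Omega^{1/2}\psi_i\|^2$. We conclude that
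\begin{align}
    \Neg(V)\le C\,\langle\psi,\Omega\psi\rangle\;l\log(2l/\epsilon)\,,
\end{align}
where $C$ is a numerical constant. No tiling sees appreciable negativity once $\lambda$ is much shorter than the inverse mean energy of the particle.

\section{Discussion and outlook}

We have obtained a Wigner function for a region of spacetime as a signed measure on classical solutions, with a total variation controlled by the sandwiched R\'enyi-2 divergence. The functions of Ref.~\cite{Tjoa} are its marginals. Complete tilings reproduce both the measure and its negativity, and they exist exactly when $l\log(2l/\epsilon)\to\infty$.

The corridor width is thus as important as the tile size. Choosing a tiling is also a different matter from choosing a lattice. A lattice replaces the state by that of a regularized theory, while the tiles restrict the continuum state and feel its momentum fluctuations at all scales. Several questions remain open:
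\begin{enumerate}[leftmargin=*,label=\arabic*),nolistsep]
    \item What is the limit when $\lambda$ tends to a finite nonzero length? We have shown only that it is incomplete. The analogy with Ref.~\cite{CM} suggests that periodic tilings add white noise to $\hat\pi$.
    \item Finiteness of $D_2(O)$ is sufficient for a Wigner density. Is there a useful condition that is also necessary?
    \item What replaces $\lambda$ for Maxwell and Dirac fields, whose Cauchy data carry different norms?
    \item Does Result~1 extend to the ground states of interacting models that are locally normal to the free vacuum?
\end{enumerate}

\appendix

\section{Scalar fields and Gaussian measures}
\label{app: AQFT}

\subsection{Cauchy data and Weyl operators}

We use the standard quantization described in Refs.~\cite{KayWald,Verch}. The map from $f$ to the value $u$ and normal derivative $v$ of $Ef$ on $\Sigma$ identifies $\Sp$ with $C_0^\infty(B)^2$. Up to a sign convention,
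\begin{align}
    E(f,f')=\int_\Sigma\dd\Sigma\,(uv'-u'v)\,.
    \label{eq: symplectic}
\end{align}
By the time-slice property, data supported in an open set $U\subset\Sigma$ come from a test function supported in the domain of dependence of $U$, as close to $\Sigma$ as desired. Disjoint open sets have causally disjoint domains of dependence. Applying this to disjoint neighbourhoods of the tiles gives mutually spacelike local modes.

The representation of a quasifree state acts on the Fock space over $\HH$, and $E=2\,\mathrm{Im}\langle\cdot,\cdot\rangle$. The unitaries $e^{\ii\hat\phi(h)}$ are defined for all $h\in\HH$ and are strongly continuous in $h$. For a closed real subspace $V\subset\HH$, Araki's duality \cite{Araki} identifies the commutant:
\begin{align}
    \RR(V)'=\RR(\ii V^\perp)\,.
    \label{eq: araki}
\end{align}

\subsection{Conditional expectations}
\label{app: gaussian}

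Minlos' theorem gives a probability measure $\gamma$ on distributions with $\int e^{\ii\phi(f)}\dd\gamma=e^{-\|f\|^2/2}$. If $P$ is the Klein-Gordon operator, then $\phi(Pf)$ has zero variance. The space of test functions is separable, so almost every $\phi$ solves $P\phi=0$.

The following facts can be found in Ref.~\cite{Janson}. The map $f\mapsto\phi(f)$ extends to an isometry of $\K$ into $L^2(\gamma)$. Put $e_f=e^{\phi(f)-\|f\|^2/2}$. Each of the families $\{e_f\}$ and $\{e^{\ii\phi(f)}\}$, $f\in\Sp$, spans a dense subspace of $\EE_\K L^p(\gamma)$ for $p=1,2$. For $f,g,h_i\in\K$,
\begin{gather}
    \EE_Ve_f=e_{\Pi_Vf}\,,\qquad\int e_fe_g\,\dd\gamma=e^{\mu(f,g)}\,,
    \label{eq: exponentials}\\
    \int{:}\prod_i\phi(h_i){:}\;e^{\ii\phi(f)}\dd\gamma=e^{-\|f\|^2/2}\prod_i\ii\mu(h_i,f)\,,
    \label{eq: wick}
\end{gather}
where the colons denote the Wick product.

By \eqref{eq: exponentials}, $f\mapsto e_f$ is uniformly continuous from bounded sets into $L^2(\gamma)$. Conditional expectations are contractions of $L^1(\gamma)$, so their convergence can be checked on the $e_f$. This gives the two implications used in Sec.~\ref{sec: tiling}. If $\Pi_j\to\Pi_V$ strongly, then $\EE_jw\to\EE_Vw$ in $L^1$. If $\Pi_j-\Pi_j\Pi_L\to0$ strongly, then $\EE_jw-\EE_j\EE_Lw\to0$ in $L^1$.

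\section{The corridor inequality}
\label{app: corridor}

For a function on $\R^n$, with $\mathbf e_1$ the first unit vector, define
\begin{align}
    [u]_R^2&\coloneqq\int_{-R}^R\frac{\dd t}{t^2}\int\dd^nx\,|u(x+t\mathbf e_1)-u(x)|^2\notag\\
    &\le2\pi\int\dd^nk\,|k_1|\,|\tilde u(k)|^2\,.
    \label{eq: seminorm}
\end{align}
The inequality follows from Plancherel's theorem. For $u\in H^{1/2}$, dominated convergence gives $[u]_R\to0$ as $R\to0$. We claim that a smooth $u$ supported in the tiles of a Euclidean $(l,\epsilon)$-tiling obeys
\begin{align}
    \|u\|_{L^2}^2\le320\,l\log_2(8l/\epsilon)\,[u]_{8l}^2\,.
    \label{eq: flat}
\end{align}
It is enough to prove this on each line parallel to $\mathbf e_1$.

First, for every $x$ on the line there is an $a\in[x,x+2l]$ such that $u=0$ on $(a,a+\epsilon)$. If $(x,x+\epsilon)$ meets no tile, take $a=x$. Otherwise choose a tile that it meets, and let $a$ be the rightmost point of that tile on the line. Then $a<x+\epsilon+l$, and no tile meets $(a,a+\epsilon)$.

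Let $m$ be the integer with $4l\le2^m\epsilon<8l$. Divide $J=[a,a+2^m\epsilon]$ into $A_0=(a,a+\epsilon)$ and $A_i=(a+2^{i-1}\epsilon,a+2^i\epsilon)$ for $1\le i\le m$. Let $r_i$ be the root mean square of $u$ on $A_i$, and put
\begin{align}
    I_i=\int_{A_i}\dd x\int_{A_{i-1}}\dd y\,\frac{|u(x)-u(y)|^2}{|x-y|^2}\,.
\end{align}
By the triangle inequality, $(r_i-r_{i-1})^2$ is at most the average of $|u(x)-u(y)|^2$ over $A_i\times A_{i-1}$. On this set $|x-y|\le2^i\epsilon$, and its area is at least $2^{2i-3}\epsilon^2$. Hence $(r_i-r_{i-1})^2\le8I_i$. Since $r_0=0$, the Cauchy-Schwarz inequality gives $r_i^2\le8m\sum_kI_k$ for all $i$. Therefore
\begin{align}
    \int_Ju^2\le64\,lm\int_J\dd x\int_{-8l}^{8l}\frac{\dd t}{t^2}\,|u(x+t)-u(x)|^2\,.
\end{align}
Choose one interval $J$ for each starting point $x\in2l\Z$. Successive left endpoints are at most $4l$ apart, so the intervals cover the line. Each lies in $[x,x+10l]$, so almost every point is covered at most five times. Summing over the intervals proves \eqref{eq: flat}.

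On $\Sigma$, take a finite smooth partition of unity $\{\zeta_\alpha\}$ on $\overline B$, with each $\zeta_\alpha$ compactly supported in a chart. Define $[u]_R^2=\sum_\alpha[\zeta_\alpha u]_R^2$, computing each term in its chart. On $\supp\zeta_\alpha$, coordinate and metric distances agree up to a constant factor. Thus \eqref{eq: flat} applies to $\zeta_\alpha u$ with parameters $(Cl,\epsilon/C)$. This changes $\lambda$ by a bounded factor, and \eqref{eq: corridor} follows.

\section{A complete tiling with one mode per tile}
\label{app: construction}

Throughout this appendix $\lambda_j\to\infty$, coordinates are dimensionless, and we suppress the index $j$. By \eqref{eq: hadamard}, it suffices to approximate the data $(g,0)$ and $(0,g)$ in $H^{1/2}\oplus L^2$ for every $g\in C_0^\infty(B)$. Constants may now depend on $g$ and on fixed cutoff functions.

\subsection{Negligible cutoffs}

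We use the following standard properties of $H^{1/2}(\R^n)$, which follow from its Fourier and difference-quotient descriptions \cite{DNPV}. Restriction to a hyperplane is bounded from $H^1(\R^{n+1})$ to $H^{1/2}(\R^n)$. Multiplication by a function in $C_0^\infty$ is bounded. Finally,
\begin{align}
    \|y\|_{1/2}^2&\le\|y\|_{L^2}\|y\|_{H^1}\,,\label{eq: interpolation}\\
    \|yz\|_{1/2}&\le C\bigl(\|y\|_{L^\infty}\|z\|_{1/2}+\|z\|_{L^\infty}\|y\|_{1/2}\bigr)\,.
    \label{eq: product}
\end{align}

Call a sequence of functions $0\le z\le1$ \textit{negligible} if $\|\zeta z\|_{1/2}\to0$ for every $\zeta\in C_0^\infty$. Suppose that $y\to g$ in $H^{1/2}$, with the $y$ uniformly bounded and supported in a fixed compact set. Then also
\begin{align}
    (1-z)y\to g\quad\text{in }H^{1/2}\,.
    \label{eq: removal}
\end{align}
Indeed, take $\zeta=1$ on that set and on $\supp g$, write $zy=(\zeta z)(y-g)+zg$, and apply \eqref{eq: product} to the first term. The step can be repeated for finitely many negligible sequences.

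To cut the corridors we use the classical logarithmic cutoff. Fix a smooth nondecreasing $\vartheta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $0<\delta<R$, put
\begin{align}
    \Theta(t,t')=\vartheta\left(\frac{\log\bigl(R/\sqrt{t^2+t'^2}\bigr)}{\log(R/\delta)}\right).
\end{align}
This function equals $1$ on the disc of radius $\delta$ and vanishes outside the disc of radius $R$. It obeys $\int|\nabla\Theta|^2\le C/\log(R/\delta)$. For a set $\Gamma\subset\R$ of points more than $2R$ apart, let $\beta(t)=\sum_{t_0\in\Gamma}\Theta(t-t_0,0)$. The translated discs are disjoint, so restriction from $\R^{n+1}$ gives
\begin{align}
    \|\zeta\,\beta(x_i)\|_{1/2}^2\le C\,n_\Gamma\left(\frac1{\log(R/\delta)}+R^2\right),
    \label{eq: log}
\end{align}
where $n_\Gamma$ counts the terms of $\beta(x_i)$ that do not vanish on $\supp\zeta$.

\subsection{Reduction to a single chart}

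Cover $\overline B$ by finitely many coordinate balls whose closures lie inside charts, and let $Z$ be the union of their boundary spheres. Then $B\setminus Z$ is a finite disjoint union of open sets $U$, each contained in one ball. Apply \eqref{eq: log} with a single point, in the radial coordinate of one sphere, with $\delta=R^2\to0$. This gives a negligible sequence equal to $1$ near that sphere. By \eqref{eq: removal}, $C_0^\infty(B\setminus Z)$ is dense in $C_0^\infty(B)$ in $H^{1/2}$, and hence in $L^2$. We may therefore tile each $U$ separately and assume that $g\in C_0^\infty(U)$.

\subsection{Tiles and modes}

Take a large constant $C_0$ and set
\begin{align}
    a=l/C_0\,,\quad\delta=C_0\epsilon\,,\quad r=a^{5/2}\,,\quad R=r/3\,.
\end{align}
Since $\lambda\to\infty$ and $a\log a\to0$, we have
\begin{align}
    a\log(R/\delta)\to\infty\,.
    \label{eq: thin}
\end{align}
In particular $\delta<R$ for large $j$. The finitely many earlier tilings can be chosen arbitrarily.

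The points $\Gamma=a\Z\cup(a\Z+r)$ divide each coordinate axis into \textit{short} intervals $[qa,qa+r]$ and \textit{long} intervals $[qa+r,(q+1)a]$. Products of these intervals divide $\R^n$ into cells. We call a cell a \textit{site} if it has no short side, and a \textit{link} if it has exactly one.

Let $0\le b\le1$ be a smooth $a$-periodic function with $|b'|\le C/r$, equal to $1$ on the short intervals and to $0$ at distance more than $r$ from them. With $\beta$ built from $\Gamma$, define
\begin{align}
    \kappa(x)=\prod_i\bigl[1-\beta(x_i)\bigr]\prod_{i<i'}\bigl[1-b(x_i)b(x_{i'})\bigr]\,.
\end{align}
This smooth function vanishes within distance $\delta$ of every cell wall, and on all cells other than sites and links. It equals $1$ at the center of every site and link.

The subtracted terms are all negligible. For $\beta(x_i)$ this follows from \eqref{eq: log} and \eqref{eq: thin}, since $n_\Gamma\le C/a$. The function $\zeta b(x_i)b(x_{i'})$ is supported in a volume at most $C(r/a)^2$. Its $L^2$ norm is thus at most $Cr/a$, and its $H^1$ norm is at most $C/a$. By \eqref{eq: interpolation}, its squared $H^{1/2}$ norm is at most $Cr/a^2=Ca^{1/2}$.

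Keep the sites and links that lie in $U$ at distance at least $a$ from $\partial U$. Let $\kappa_k$ equal $\kappa$ on the $k$th such cell and zero elsewhere, and let the tile be $B_k=\supp\kappa_k$. In coordinates, the tiles have diameter at most $\sqrt n\,a$ and are at least $2\delta$ apart. Tiles in different sets $U$ are at metric distance at least $a/C$, which exceeds $\epsilon$ for large $j$. For large enough $C_0$ we therefore have an $(l,\epsilon)$-tiling.

On a link, let $t_k=(x_i-qa)/r\in[0,1]$ be the coordinate across its short side. On a site, let $t_k=0$. We assign to the $k$th tile the span of the two Cauchy data
\begin{align}
    (\kappa_k,\,0)\qquad\text{and}\qquad(t_k\kappa_k,\,\kappa_k)\,.
    \label{eq: modes}
\end{align}
Their symplectic product \eqref{eq: symplectic} is $\int\kappa_k^2\,\dd\Sigma>0$. After rescaling, they form exactly one local mode.

\subsection{Completeness}

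We approximate $g$ by collapsing the sites and links onto the vertices and edges of the lattice $a\Z^n$, in the spirit of the Federer-Fleming deformation \cite{FF}. Let $s(t)$ be the continuous function that rises linearly from $qa$ to $(q+1)a$ on $[qa,qa+r]$ and is constant on the long intervals. Let $G$ be the piecewise multilinear interpolation of the values of $g$ on $a\Z^n$, and put
\begin{align}
    g_a(x)=G\bigl(s(x_1),\dots,s(x_n)\bigr)\,.
\end{align}
On the $k$th site or link, $g_a=c_k+d_kt_k$ for constants $c_k,d_k$ with $|d_k|\le Ca$. We take $d_k=0$ on sites.

Since $|s(t)-t|\le a$ and $|\nabla G|\le C$, we have $|g_a-g|\le Ca$. The derivative $\partial_ig_a$ is bounded by $Ca/r$ and vanishes unless $x_i$ lies in a short interval. Hence $\|\nabla g_a\|_{L^2}^2\le Ca/r=Ca^{-3/2}$, and \eqref{eq: interpolation} gives
\begin{align}
    \|g_a-g\|_{1/2}^2\le Ca\cdot a^{-3/4}\to0\,.
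\end{align}
By \eqref{eq: removal}, $\kappa g_a\to g$ in $H^{1/2}$.

For small $a$, every site or link that meets $\supp g_a$ has been kept. The mode space of the tiling therefore contains
\begin{align}
    \sum_k\bigl[c_k(\kappa_k,0)+d_k(t_k\kappa_k,\kappa_k)\bigr]
    =\Bigl(\kappa g_a,\sum_kd_k\kappa_k\Bigr)\,.
\end{align}
The second component is bounded by $Ca$, so these data converge to $(g,0)$.

The mode space also contains $(0,\sum_{\text{sites}}c_k\kappa_k)$. This second component is uniformly bounded, and it equals $g_a$ wherever all coordinates are at distance more than $r$ from the short intervals. The rest of $U$ has volume at most $Cr/a\to0$, so these data converge to $(0,g)$. The sequence of tilings is thus complete, which finishes the proof of Result~2.

\end{document}
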